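\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,braket,algorithm,algorithmic}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\DS}{\mathsf{DS}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Quantum tensor singular value decomposition in sublinear time, with an exponential speedup for recommendation systems}
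\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we improve the $\bO(N\,{\rm polylog}(N))$ running time of the quantum tensor singular value decomposition (t-svd) of an $N\times N\times N$ tensor. When only the frontal slices are stored, our algorithm takes time $\bO(\sqrt N\,{\rm polylog}(N))$ at constant precision and error, and we prove a matching lower bound. When partial Fourier transforms of length $b$ are stored, the complexity is $\sqrt{N/b}$ up to logarithmic factors. It is thus polylogarithmic for $b=N$. As an application, we give an algorithm for context-aware recommendation with the same dependence on $N$. For dense preference tensors of approximate tubal rank $k$, it succeeds at sampling probabilities of order $k\log N/N$. Finally, we show that this algorithm cannot be dequantized. A classical algorithm with the same guarantee needs $\Omega(N/\log N)$ probes to the same data structure, even for binary data, tubal rank one and constant accuracy.
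\end{abstract}

\section{Introduction}

Data indexed by three variables, such as a user, a product and a context, form a third-order tensor. The tensor singular value decomposition (t-svd) of Kilmer and Martin \cite{KM} factors such a tensor by taking a Fourier transform along the third mode and then a matrix svd of every frontal slice. Its truncations are optimal low-rank approximations, which makes it a standard tool for completion and denoising.

Wang, Gu, Lee and Zhang \cite{WGLZ} proposed a quantum t-svd. It applies the quantum Fourier transform (QFT) to the third mode, and then the quantum singular value estimation (QSVE) of Kerenidis and Prakash \cite{KP} to each transformed slice. On an $N\times N\times N$ tensor this takes time $\tO(N/\eps)$ at precision $\eps$. They also derived a context-aware recommendation algorithm with running time $\tO(\sqrt kN)$. The journal versions \cite{WGLZa,WGLZb} state the same bounds, and we know of no better ones.

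In this paper, we replace the $N$ estimations by a single one, which acts on all frequencies in superposition. Its cost depends on how the tensor is stored. We use a family of data structures $\DS_b$, where $b$ divides $N$ and an entry can be changed in time $\tO(b)$. The structure $\DS_1$ holds the frontal slices, as assumed in \cite{WGLZ}, and $\DS_N$ holds the transformed slices. For a dense tensor all of them can be built in nearly linear time. Our algorithm runs in time $\tO(\sqrt{N/b}/\eps)$, and in Section \ref{sec:complexity} we show that the factor $\sqrt{N/b}$ is optimal for every $b$.

For recommendation systems modeled by matrices, Tang \cite{Tang} showed that a classical algorithm with the data structure of \cite{KP} is only polynomially slower than the quantum one. See \cite{BT} for faster classical algorithms and \cite{CHKO} for the tightness of the remaining quartic gap. One might expect the same for tensors, because each transformed slice has low rank. We prove that this is false. The inverse Fourier transform makes the $N$ slices interfere, and a classical algorithm has to read $\Omega(N)$ bits to reproduce the result. This gives an unconditional speedup, which is quadratic for $b=1$ and exponential for $b=N$. Table \ref{tab} collects the bounds.

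\begin{table}[h]
\centering
\begin{tabular}{lccc}
\hline
 & entry update & t-svd & recommendation\\
\hline
quantum \cite{WGLZ,WGLZa,WGLZb} & $\tO(1)$ & $\tO(N/\eps)$ & $\tO(\sqrt kN/\eps)$\\
quantum, $b=1$ & $\tO(1)$ & $\tO(\sqrt N/\eps)$ & $\tO(\sqrt{kN}/\eps)$\\
quantum, $b=N$ & $\tO(N)$ & $\tO(1/\eps)$ & $\tO(\sqrt k/\eps)$\\
quantum lower bound & & $\tilde\Omega(\sqrt{N/b})$ & \\
classical lower bound, any $b$ & & & $\Omega(N/\log N)$\\
\hline
\end{tabular}
\caption{Complexities at constant error and constant sampling probability. The lower bounds hold for constant $\eps$. As in \cite{KP,WGLZ,Tang}, the data are assumed to be stored already.}
\label{tab}
\end{table}

Our algorithms combine the matrix factorization of \cite{KP} with the Cooley--Tukey splitting \cite{CT} and singular value transformation \cite{GSLW}. The treatment of subsampling as noise of small spectral norm is due to Achlioptas and McSherry \cite{AM}. The quantum lower bounds rest on results of \cite{BKT,NW}. Communication complexity was used to bound quantum-inspired algorithms by Mande and Shao \cite{MS}. The closest precedent for our classical bound is Montanaro's linear bound for distributed Fourier sampling over $\mathbb Z_2^n$ \cite{Mon}. We borrow from it the use of a product of two sign vectors and of an offset in their inner product. Since we need a cyclic group, binary data and a weaker notion of accuracy, we give a separate proof, by a variance argument in the spirit of \cite{CR,Vid}.

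Section \ref{sec:pre} reviews the t-svd and the quantum subroutines. Section \ref{sec:tsvd} contains the quantum t-svd, its upper and lower bounds, and the extension to order-$p$ tensors. Section \ref{sec:rec} treats recommendation systems. Proofs are given in the appendices.

{\it Notation.} Script letters denote tensors, and $[n]=\{0,\dots,n-1\}$. All dimensions are powers of two. We write $\cA(i,j,:)$ for a tube, $\cA_i=\cA(i,:,:)$ for a horizontal slice and $A^{(t)}=\cA(:,:,t)$ for a frontal slice. The spectral norm is $\|\cdot\|$, a bar denotes complex conjugation, and $\ket z$ is the unit vector proportional to an array $z$. The symbols $\tO$ and $\tilde\Omega$ hide factors polylogarithmic in the dimensions and the other parameters. Time counts gates and quantum queries to memory. Following \cite{KP,WGLZ}, we neglect the rounding of stored numbers and rotation angles in the quantum algorithms.

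\section{Preliminaries}\label{sec:pre}

We recall the t-svd in Section \ref{sec:pre1} and the quantum tools in Section \ref{sec:pre2}.

\subsection{The t-svd in the Fourier domain}\label{sec:pre1}

Let $\cA\in\mathbb R^{N_1\times N_2\times N_3}$ and $\omega=e^{2\pi\ii/N_3}$. The \emph{Fourier slices} of $\cA$ and their svds are
\begin{equation}\label{eq:slices}
\hat A^{(m)}=\frac1{\sqrt{N_3}}\sum_{t\in[N_3]}\omega^{mt}A^{(t)}=\sum_\ell\sigma_\ell^{(m)}u_\ell^{(m)}v_\ell^{(m)\dagger},
\end{equation}
where $m$ is read modulo $N_3$. The transform preserves the norm of every tube.

\begin{definition}\cite{KM}
The t-svd of $\cA$ is obtained by stacking the three factors of the svds \eqref{eq:slices} over $m$ and inverting the Fourier transform. The tubal rank of $\cA$ is $\max_m{\rm rank}\,\hat A^{(m)}$.
\end{definition}

\subsection{Quantum singular value estimation and transformation}\label{sec:pre2}

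The \emph{tree} of a vector $z\in\mathbb C^n$ is a binary tree in which each node holds the sum of $|z_j|^2$ over the leaves below it. A leaf also holds $z_j$, unless $z$ is a vector of norms.

\begin{lemma}\cite{KP}\label{lem:tree}
Changing one entry of $z$ changes $\bO(\log n)$ nodes of its tree. With quantum access to the tree, the maps $\ket0\mapsto\ket z$ and $\ket0\mapsto\ket{\bar z}$ take polylogarithmic time. This remains true when the choice of the tree is controlled by another register.
\end{lemma}

For $z=0$ we let $\ket z$ be a fixed basis state. An isometry is said to be \emph{implemented} if it is given by a circuit acting on the input and on ancillas set to zero.

\begin{lemma}\cite{GSLW}\label{lem:qsvt}
Let $P,Q$ be implemented isometries with $P^\dagger Q=\sum_\ell s_\ell u_\ell v_\ell^\dagger$, where the $v_\ell$ form a complete basis. Let $g$ be a real polynomial with $|g|\le1$ on $[-1,1]$. With $\bO(\deg g)$ uses of the two circuits and their inverses, one can implement a unitary with the block $\sum_\ell g(s_\ell)v_\ell v_\ell^\dagger$ if $g$ is even, or $\sum_\ell g(s_\ell)u_\ell v_\ell^\dagger$ if $g$ is odd. For $a,\xi\in(0,1/4]$ there are such polynomials of degree $\bO(a^{-1}\log(1/\xi))$ of the following two kinds:
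\begin{itemize}
\item[1.] odd, with $g\ge1-\xi$ on $[a,1]$;
\item[2.] even and nonnegative on $[-1,1]$, with $g\le\xi$ on $[0,a]$ and $g\ge1-\xi$ on $[2a,1]$.
\end{itemize}
\end{lemma}

The first kind includes fixed-point amplitude amplification. We also need a form of the QSVE of \cite{KP} that leaves the singular vector intact, although the estimate is a superposition of several values. A proof is included in Appendix \ref{app:upper}.

\begin{lemma}\label{lem:qsve}
Let $P,Q$ be as in Lemma \ref{lem:qsvt}, and let $\eta,\delta\in(0,1]$. With $\tO(1/\eta)$ uses of the circuits and further gates, one can implement, to error $\delta$ in spectral norm, an isometry $\ket{v_\ell}\mapsto\ket{v_\ell}\ket{e(s_\ell)}$. Here $\ket{e(s)}$ depends only on $s$, and its first register is supported on numbers within $\eta$ of $s$.
\end{lemma}

\section{Quantum t-svd algorithms}\label{sec:tsvd}

In this section, we describe the data structure and the algorithm, and then determine the complexity of the problem.

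Write $N_3=bL$. For $\mu\in[b]$ define $\cB_\mu\in\mathbb C^{N_1\times N_2\times L}$ by
\[
\cB_\mu(i,j,r)=\frac1{\sqrt b}\sum_{s\in[b]}\omega^{\mu Ls}\cA(i,j,r+Ls).
\]
From now on $\mu$ stands for $m\bmod b$. Putting $t=r+Ls$ in \eqref{eq:slices} gives
\begin{equation}\label{eq:CT}
\hat A^{(m)}(i,j)=\frac1{\sqrt L}\sum_{r\in[L]}\omega^{mr}\cB_\mu(i,j,r).
\end{equation}
For fixed $\mu$, this is a unitary map from the index $r$ to the $L$ frequencies congruent to $\mu$. Hence $\rho_m:=\|\cB_\mu\|_F/\sqrt L$ is the root mean square of the Frobenius norms of these $L$ slices, and
\begin{equation}\label{eq:rho}
\sum_m\rho_m^2=\|\cA\|_F^2 .
\end{equation}

\begin{assumption}\label{ass:ds}
The tensor $\cA\neq0$ is stored in the structure $\DS_b$, which consists of the trees of the following vectors:
\begin{itemize}
\item[1.] $\cB_\mu(i,:,r)$, for all $\mu,i,r$;
\item[2.] $(\|\cB_\mu(i,:,r)\|_2)_i$ for all $\mu,r$, and $(\|\cB_\mu(i,:,r)\|_2)_{\mu,r}$ for all $i$;
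\item[3.] $(\|\cB_\mu(:,:,r)\|_F)_r$ for all $\mu$, and $(\|\cB_\mu\|_F)_\mu$.
\end{itemize}
A query returns the content of a named node.
\end{assumption}

An entry of $\cA$ affects $b$ entries of the tensors $\cB_\mu$, so it can be changed in time $\tO(b)$. A whole tube can be replaced in time $\tO(N_3)$ for every $b$, using the fast Fourier transform. If $\cA$ has $\nu$ nonzero entries, then $\tO(\min\{b\nu,N_1N_2N_3\})$ nodes are nonzero.

Applying Lemma \ref{lem:tree} to $\mu,r,i,j$ in turn prepares the state with amplitudes proportional to $\cB_\mu(i,j,r)$. An inverse QFT on $\mu$ then gives $\ket\cA$. The state $\ket{\cA_i}$ is prepared in the same way. Thus $\DS_1$ is the input model of \cite{WGLZ}: it consists of the frontal slices, stored as in \cite{KP}, and of trees that prepare the input states assumed there.

\subsection{Quantum t-svd for third-order tensors}

We first specify the output. Let $F$ denote the QFT of size $N_3$.

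\begin{definition}\label{def:state}
A t-svd state of $\cA$ with tolerances $\Delta_m$ is a state
\begin{equation}\label{eq:phi}
\ket\phi=\frac1{\|\cA\|_F}\sum_{m,\ell}\sigma_\ell^{(m)}\ket{u_\ell^{(m)}}\ket{\bar v_\ell^{(m)}}\ket{e_{m\ell}}\otimes F^\dagger\ket m ,
\end{equation}
where the first register of the unit vector $\ket{e_{m\ell}}$ is supported on numbers within $\Delta_m$ of $\sigma_\ell^{(m)}$. It has \emph{relative precision} $\eps$ if $\Delta_m=\eps\|\hat A^{(m)}\|_F$, and \emph{mean precision} $\eps$ if $\Delta_m=\eps\rho_m$. An algorithm has \emph{error} $\delta$ if its output is within trace distance $\delta$ of such a state.
\end{definition}

The output sought in \cite{WGLZ} is \eqref{eq:phi} with relative precision. The two notions of precision coincide for $b=N_3$.

\begin{algorithm}[H]
\caption{Quantum t-svd with a single QSVE}
\label{alg:tsvd}
\textbf{Input:} $\cA$ stored in $\DS_b$, precision $\eps$, error $\delta$.\\
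\textbf{Output:} a t-svd state of mean precision $\eps$.
\begin{algorithmic}[1]
\STATE Prepare $\ket\cA$ and apply $F$ to its third register.
\STATE Controlled on $\ket m$, apply Lemma \ref{lem:qsve} for the matrix $Q_m^\dagger P_m$ to the first register, with $\eta=\eps/\sqrt L$. Multiply the estimate by $\|\cB_\mu\|_F$.
\STATE Apply $F^\dagger$ to the register holding $m$.
\end{algorithmic}
\end{algorithm}

After Step 1 the state is $\|\cA\|_F^{-1}\sum_{m,\ell}\sigma_\ell^{(m)}\ket{u_\ell^{(m)}}\ket{\bar v_\ell^{(m)}}\ket m$. Step 2 uses the isometries
\begin{align}
P_m\ket i&=\frac1{\sqrt L}\sum_{r}\omega^{-mr}\ket i\ket{\overline{\cB_\mu(i,:,r)}}\ket r,\label{eq:P}\\
Q_m\ket j&=\frac1{\|\cB_\mu\|_F}\sum_{i,r}\|\cB_\mu(i,:,r)\|_2\ket i\ket j\ket r .\label{eq:Q}
\end{align}
Frequencies with $\cB_\mu=0$ have zero amplitude and can be ignored. By \eqref{eq:CT},
\begin{equation}\label{eq:factor}
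P_m^\dagger Q_m=\frac{\hat A^{(m)}}{\|\cB_\mu\|_F}=\frac{\hat A^{(m)}}{\sqrt L\,\rho_m}.
\end{equation}
The rows of $\hat A^{(m)}$ are never prepared, since the sum over $r$ takes place in the inner product. The frequency enters only through the phase $\omega^{-mr}$ and the address $\mu$. One circuit of polylogarithmic size therefore implements $P_m$ for all $m$ in superposition, and likewise $Q_m$.

\subsection{Complexity analysis}\label{sec:complexity}

The next two theorems are proved in Appendices \ref{app:upper} and \ref{app:lower}. Recall that $L=N_3/b$.

\begin{theorem}\label{thm:upper}
Under Assumption \ref{ass:ds}, for $\eps,\delta\in(0,1)$ a t-svd state can be prepared with error $\delta$
\begin{itemize}
\item[1.] at mean precision $\eps$, in time $\tO(\sqrt L/\eps)$;
\item[2.] at relative precision $\eps$, in time $\tO(\sqrt L/(\eps\delta))$;
\item[3.] at relative precision $\eps$, in time $\tO(\chi\sqrt L/\eps)$, given $\chi\ge1$ such that $\|\hat A^{(m)}\|_F\ge\rho_m/\chi$ for every nonzero slice.
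\end{itemize}
In particular, for $b=N_3$ relative precision $\eps$ takes time $\eps^{-1}{\rm polylog}(N_1N_2N_3/(\eps\delta))$ on every tensor.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $N_1=N_2=N_3=N=bL$. There is an absolute constant $\delta_0>0$ such that a quantum algorithm preparing t-svd states needs the following numbers of queries to $\DS_b$, even on tensors of tubal rank one:
\begin{itemize}
\item[1.] $\sqrt L/{\rm polylog}(L)$, at relative precision $1/10$ and error $\delta_0$;
\item[2.] $\Omega(\min\{L,\sqrt L/\eps\})$, at mean precision $\eps\le1$ and error $1/(2L^2)$;
\item[3.] $\Omega(L)$, at relative precision $1/4$ and error $1/(2L^2)$.
\end{itemize}
\end{theorem}

By part 1, the complexity at small constant precision and error is $\tilde\Theta(\sqrt{N/b})$. By part 2, the first bound of Theorem \ref{thm:upper} is also optimal in $\eps$, for $\eps\ge L^{-1/2}$ and inverse polynomial error. By part 3, the factor $1/\delta$ in the second bound cannot be replaced by a polylogarithm. It is caused by slices of very small norm.

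\begin{remark}
Theorem 4 of \cite{WGLZ} is stated for stored frontal slices, which is the case $b=1$. Its proof also relies on trees of the row norms of $\hat A^{(m)}$ and on preparing the rows of $\hat A^{(m)}$ in polylogarithmic time, which is what $b=N$ provides. Theorem \ref{thm:upper} covers both readings. Under the first, the factor $N$ becomes $\sqrt N$ at any constant error. Under the second it disappears, even at inverse polynomial error.
\end{remark}

\subsection{Quantum t-svd for order-$p$ tensors}

For $\cA\in\mathbb R^{N_1\times\cdots\times N_p}$ the Fourier transform is taken along the modes $3,\dots,p$. Choose factorizations $N_h=b_hL_h$ for $h\ge3$, and put $b=\prod_hb_h$ and $L=\prod_hL_h$. Read $m,t,\mu,r,s$ as tuples, and replace $\omega^{mt}$ by $\prod_he^{2\pi\ii m_ht_h/N_h}$. Equation \eqref{eq:CT} holds mode by mode, so \eqref{eq:rho} and \eqref{eq:factor} are unchanged, and so is the proof of Theorem \ref{thm:upper}. Mean precision $\eps$ thus takes time $\tO(\sqrt{N_3\cdots N_p/b}/\eps)$, whereas the algorithm of \cite{WGLZ} runs $N_3\cdots N_p$ estimations.

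\section{Quantum algorithm for context-aware recommendation systems}\label{sec:rec}

In this section, we use \eqref{eq:factor} to truncate the t-svd. After stating the model and the algorithm, we analyze the quality of the output and compare the quantum and classical complexities.

{\it Notation.} The hidden preference tensor is $\cT\in\mathbb R^{N\times N\times N}$, with modes user ($i$), product ($j$) and context ($t$). The observed real tensor is $\cY$. It is stored in $\DS_b$, and $\rho_m,P_m,Q_m$ and the svds \eqref{eq:slices} now refer to $\cY$. We write
\[
D_i^\cT(j,t)=\frac{|\cT(i,j,t)|^2}{\|\cT_i\|_F^2},\qquad H(D,D')=\|\sqrt D-\sqrt{D'}\|_2 .
\]
The Hellinger distance $H$ is an upper bound on the total variation distance.

\subsection{Main ideas}

Given a user $i$, the task is to sample a pair $(j,t)$ from a distribution close to $D_i^\cT$. This is the task analyzed in Theorems 5 and 6 of \cite{WGLZ}. The error bound there contains the distance between $\cY_i$ and $\cT_i$. It is at least $\sqrt{1/p-p}$ for sampling probability $p$, so it is below one only if $p>0.61$. We require only that $\cY-\cT$ be small in spectral norm at each frequency, and we show that truncation removes it.

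\begin{assumption}\label{ass:rec}
The following hold for known parameters $k\ge1$, $\kappa\ge1$, $\eps\in(0,1/4]$ and $\tau>0$.
\begin{itemize}
\item[1.] Some tensor $\cS$ of tubal rank at most $k$ satisfies $\|\cT-\cS\|_F\le\eps\|\cT\|_F$.
\item[2.] $\|\hat Y^{(m)}-\hat T^{(m)}\|\le\tau/2$ for all $m$, and $\tau\le\eps\|\cT\|_F/\sqrt{kN}$.
\item[3.] $\|\cT_i\|_F^2\ge\|\cT\|_F^2/(2N)$ for all $i$.
\item[4.] $\|\cY_i\|_F\le\kappa\|\cT_i\|_F$ for all $i$.
\end{itemize}
\end{assumption}

Item 3 follows from the typical-user condition of \cite{WGLZ} with $\gamma\le1$. Items 2 and 4 hold in the subsampling model of \cite{KP,WGLZ}, by the next lemma, which is proved in Appendix \ref{app:lemmas}.

\begin{lemma}\label{lem:sample}
Let $\cT$ be a $0/1$ tensor satisfying items 1 and 3. Independently for each entry, let $\cY(i,j,t)=\cT(i,j,t)/p$ with probability $p$, and $0$ otherwise. There is an absolute constant $C$ such that, if
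\[
p\ge\frac{CkN^2\log N}{\eps^2\|\cT\|_F^2},
\]
then Assumption \ref{ass:rec} holds with probability at least $1-1/N$, for $\tau=\eps\|\cT\|_F/\sqrt{kN}$ and $\kappa=\sqrt{2/p}$.
\end{lemma}

If a constant fraction of the entries are ones, then $p$ of order $k\log N/(\eps^2N)$ suffices.

\subsection{The recommendation algorithm}

Put
\[
\lambda=\frac{\eps}{\kappa\sqrt k},\qquad a=\frac\lambda{\sqrt L},\qquad\tau_m=\max\{\tau,\lambda\rho_m\}.
\]
The threshold $\tau_m$ is raised on heavy slices, so that one polynomial serves all frequencies. Let $g$ be the even polynomial of Lemma \ref{lem:qsvt} for this $a$ and for $\xi=\lambda$. Define the filtered tensor $\cX$ by
\begin{equation}\label{eq:X}
\hat X^{(m)}=\sum_\ell g\big(a\sigma_\ell^{(m)}/\tau_m\big)\,\sigma_\ell^{(m)}u_\ell^{(m)}v_\ell^{(m)\dagger}.
\end{equation}

\begin{algorithm}[H]
\caption{Quantum context-aware recommendation}
\label{alg:rec}
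\textbf{Input:} $\cY$ stored in $\DS_b$, a user $i$, and the parameters $k,\kappa,\eps,\tau$.\\
\textbf{Output:} a product $j$ and a context $t$.
\begin{algorithmic}[1]
\STATE Prepare $\ket{\cY_i}$ and apply $F$ to the context register.
\STATE Controlled on $\ket m$, apply Lemma \ref{lem:qsvt} to the product register, with the polynomial $g$ and the matrix $(\lambda\rho_m/\tau_m)P_{-m}^\dagger Q_{-m}$.
\STATE Apply $F^\dagger$ to the context register.
\STATE Apply fixed-point amplitude amplification to Steps 1--3, so that any success amplitude of at least $1/(2\kappa)$ gives a state within distance $\eps$ of the normalized successful branch.
\STATE Measure the product and context registers.
\end{algorithmic}
\end{algorithm}

In Step 2, the factor $\lambda\rho_m/\tau_m\le1$ is obtained by appending a qubit to both isometries and rotating it in one of them. Since $\cY$ is real, $\hat Y^{(-m)}$ is the complex conjugate of $\hat Y^{(m)}$, and $\rho_{-m}=\rho_m$. By \eqref{eq:factor}, the matrix of Step 2 therefore has singular values $a\sigma_\ell^{(m)}/\tau_m$ and right singular vectors $\bar v_\ell^{(m)}$. Row $i$ of $\hat Y^{(m)}$, written as a column, is $\sum_\ell\sigma_\ell^{(m)}u_\ell^{(m)}(i)\bar v_\ell^{(m)}$, and Step 2 maps it to row $i$ of $\hat X^{(m)}$. After Step 3, the successful branch is thus $\ket{\cX_i}$, with amplitude $\|\cX_i\|_F/\|\cY_i\|_F$.

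\begin{remark}
A context $t_0$ can be prescribed by postselection, as in \cite{WGLZ}. With amplitude amplification, this multiplies the running time of either algorithm by $\bO(\Pr[t=t_0]^{-1/2})$, which is typically $\bO(\sqrt N)$. That factor is included neither in Theorem 6 of \cite{WGLZ} nor in our bounds. The speedups proved here concern sampling the pair $(j,t)$.
\end{remark}

\subsection{Theoretical analysis}

The following lemma bounds the truncation error in one slice. It is proved in Appendix \ref{app:lemmas}, and the theorem after it in Appendix \ref{app:rec}.

\begin{lemma}\label{lem:trunc}
Let $Y=S+R+E$ be matrices with ${\rm rank}\,S\le k$ and $\|E\|\le\tau/2$. Form $X$ from $Y$ by multiplying each singular value $\sigma$ by a number in $[0,1]$, which is $0$ if $\sigma\le\tau$ and $1$ if $\sigma\ge2\tau$. Then $\|X-S\|_F\le4\tau\sqrt k+6\|R\|_F$.
\end{lemma}

\begin{theorem}\label{thm:quality}
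Under Assumption \ref{ass:rec}, we have $\|\cX-\cT\|_F\le14\eps\|\cT\|_F$, and the output distributions $D_i$ of Algorithm \ref{alg:rec} satisfy
\begin{equation}\label{eq:guarantee}
\frac1N\sum_iH^2(D_i,D_i^\cT)\le3200\,\eps^2 .
\end{equation}
For every $\delta>0$, at least $(1-\delta)N$ users receive a bad recommendation, namely a pair with $\cT(i,j,t)=0$, with probability at most $3200\eps^2/\delta$.
\end{theorem}

\subsection{Complexity analysis}

\begin{theorem}\label{thm:time}
Algorithm \ref{alg:rec} runs in time $\tO(\kappa^2\sqrt{kN/b}/\eps)$ for every user. In the setting of Lemma \ref{lem:sample}, this is $\tO(\sqrt{kN/b}/(p\eps))$.
\end{theorem}

The proof is in Appendix \ref{app:rec}. A classical lower bound must restrict the preprocessing, since otherwise the answers could be stored. We allow any computation that treats the users separately and adds up the results.

\begin{definition}
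A data structure is \emph{additive} with word size $w$ if each cell holds a sum $\sum_ih_i(\cY_i)\bmod2^w$. The functions $h_i$ are arbitrary and may depend on the cell. The number of cells is not restricted.
\end{definition}

For $0/1$ data, every $\DS_b$ is additive with $w=\bO(\log N)$, when the entries of $\cB_\mu$ are kept to $\bO(\log N)$ bits. The same holds for their union over all $b$, and for trees of columns or tubes. Walking down these trees gives the sample-and-query access of \cite{Tang,BT}, both to $\cY$ and to its Fourier slices.

\begin{theorem}\label{thm:classical}
There is $\eps_0>0$ such that the following holds for each $\eps\in(0,\eps_0)$ and all sufficiently large $N$. Consider a randomized classical algorithm that receives $i$, probes an additive data structure with word size $w$, and outputs $(j,t)$ with distribution $D_i$. Suppose that
\begin{equation}\label{eq:weak}
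\frac1N\sum_iH^2(D_i,D_i^\cT)\le\eps^{3/2}
\end{equation}
whenever $\cY\in\{0,1\}^{N\times N\times N}$ and $\cT$ satisfy Assumption \ref{ass:rec} with $k=1$, $\kappa=3$ and $\tau=\eps N/4$. Then the algorithm makes $\Omega\big(N/(w\log^4(1/\eps))\big)$ probes in the worst case.
\end{theorem}

For a small constant $\eps$, \eqref{eq:guarantee} implies \eqref{eq:weak}. With $\DS_N$, the same task therefore takes ${\rm polylog}(N)$ quantum time and $\Omega(N/\log N)$ classical probes. With $\DS_1$ the quantum time is $\tO(\sqrt N)$, and the classical bound is unchanged.

The proof is in Appendix \ref{app:classical}. In the hard instance, $\cY$ consists of independent clicks, whose probabilities are close to a tensor of tubal rank one. For about an $\eps$ fraction of the user--product pairs the clicks are replaced by fair coins, so these tubes must be inferred from other users. The instance satisfies Assumption \ref{ass:rec}, but it is not an entrywise subsample of the kind in Lemma \ref{lem:sample}.

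\section{Conclusion}

We have shown that the quantum t-svd has complexity $\tilde\Theta(\sqrt{N/b})$ at small constant precision and error. This is $\tilde\Theta(\sqrt N)$ for stored frontal slices and polylogarithmic for stored Fourier slices. The resulting recommendation algorithm tolerates much sparser observations than the earlier analysis allowed. With stored Fourier slices, it is exponentially faster than every classical algorithm using an additive data structure. It remains open whether some other data structure permits polylogarithmic time for both single-entry updates and the t-svd.

\appendix

\section{The proofs of Lemma \ref{lem:qsve} and Theorem \ref{thm:upper}}\label{app:upper}

\begin{proof}[Proof of Lemma \ref{lem:qsve}]
As in \cite{KP}, let $W=(2PP^\dagger-I)(2QQ^\dagger-I)$. Let $u,v$ be singular vectors of $P^\dagger Q$ with singular value $s=\cos(\theta/2)$. For $0<s<1$, $W$ rotates the plane spanned by $Qv$ and $Pu$ by the angle $\theta$, and $Q^\dagger$ maps this plane to the span of $v$. For $s\in\{0,1\}$ we have $WQv=\cos(\theta)Qv$. In all cases,
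\begin{equation}\label{eq:cos}
Q^\dagger W^nQv=\cos(n\theta)v\qquad(n\in\mathbb Z).
\end{equation}

Let $M$ be the least odd integer with $M\ge\pi/\eta$. Consider phase estimation of $W$ with a counter running over $|n|\le(M-1)/2$. The required QFT modulo $M$ can be approximated to any inverse polynomial error with polylogarithmically many gates \cite{Kit}. On an eigenphase $\theta$, the outcome $y\in[M]$ has the real amplitude $M^{-1}\sum_ne^{\ii n(\theta-2\pi y/M)}$. With probability at least $8/\pi^2$, the number $2\pi y/M$ is within $2\pi/M$ of $\theta$ modulo $2\pi$ \cite{BHMT}. Then $|\cos(\pi y/M)|$ is within $\eta$ of $s$. The same holds for $-\theta$.

Let $U$ be the isometry that performs $J$ such estimations, with $J$ even, and writes the median of the estimates into a further register. Let $\psi(\theta)$ be the state of all these registers on eigenphase $\theta$. Both $\psi(\theta)$ and $\psi(-\theta)$ have weight $e^{-\Omega(J)}$ on medians farther than $\eta$ from $s$. Their inner product is the $J$-th power of a real number, so it is nonnegative. Each component of $U$ is a Laurent polynomial in $W$. Hence \eqref{eq:cos} gives
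\[
(Q\otimes I)^\dagger UQ\,v=v\otimes\tfrac12\big(\psi(\theta)+\psi(-\theta)\big).
\]
The last factor has norm at least $1/\sqrt2$. Applying Lemma \ref{lem:qsvt} to the isometries $Q\otimes I$ and $UQ$, with the odd polynomial for $a=1/4$, normalizes this factor up to error $\bO(\sqrt\xi)$. Let $\ket{e(s)}$ be the normalized part of it on which the median is accurate. The errors for different $v_\ell$ in this last replacement are orthogonal. The total error in spectral norm is therefore $\bO(\sqrt\xi)+e^{-\Omega(J)}$. This is at most $\delta$ for suitable $\xi=\Theta(\delta^2)$ and $J=\bO(\log(2/\delta))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
To implement \eqref{eq:P}, prepare the uniform superposition over $r$, apply the phase, and use the tree of $\cB_\mu(i,:,r)$. To implement \eqref{eq:Q}, use the tree over $r$ and then the tree over $i$. Both take polylogarithmic time with $m$ in superposition.

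By \eqref{eq:factor}, $Q_m^\dagger P_m$ has right singular vectors $u_\ell^{(m)}$ and singular values $\sigma_\ell^{(m)}/\|\cB_\mu\|_F$. Step 2 thus attaches estimates with tolerance $\eta\|\cB_\mu\|_F=\eps\rho_m$. Its error is at most $\delta$ for each $m$, and hence for the direct sum over $m$. Its cost is $\tO(1/\eta)$. This proves part 1. Part 3 follows by using mean precision $\eps/\chi$, and for $b=N_3$ one may take $\chi=1$.

For part 2, use mean precision $\eps\delta/4$ and error $\delta/2$. This gives relative precision $\eps$ except on the slices with $\|\hat A^{(m)}\|_F<\delta\rho_m/4$. By \eqref{eq:rho}, these slices contribute a vector of norm at most $\delta/4$ to \eqref{eq:phi}. Replacing their estimates by exact values moves the state by at most $\delta/2$.
\end{proof}

\section{The proof of Theorem \ref{thm:lower}}\label{app:lower}

We use three known results.
\begin{itemize}
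\item[(a)] \cite[Section 6.1]{BKT} There is a constant positive integer $c$ with the following property. Given $f:[cR]\to\{0,\dots,R\}$, deciding whether $f$ takes all of the values $1,\dots,R$ or at most half of them requires $\tilde\Omega(\sqrt R)$ quantum queries.
\item[(b)] \cite{BBCMW} The acceptance probability of a quantum algorithm making $T$ queries to $x\in\{\pm1\}^L$, averaged over all $x$ with sum $z$, is a polynomial in $z$ of degree at most $2T$.
\item[(c)] \cite[Theorem 1.1]{NW} Suppose that a polynomial takes values in $[-1/3,4/3]$ on $\{0,\dots,n\}$, is at most $1/3$ at $\ell'$, and is at least $2/3$ at $\ell$, where $\ell,\ell'\in[n/8,7n/8]$ are integers. Then its degree is $\Omega(n/|\ell-\ell'|)$.
\end{itemize}

\begin{proof}
We may assume that $L$ is large. All tensors below have period $L$ in $t$. Then $\cB_\mu=0$ for $\mu\ne0$, and $\cB_0(i,j,r)=\sqrt b\,\cA(i,j,r)$. Given the output of the algorithm, we undo $F^\dagger$ and measure $m$ and the estimate $\tilde\sigma$.

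\emph{Part 1.} Let $R=\lfloor L/(4c)\rfloor$ and let $f$ be as in (a). For $i\in[cR]$ put
\[
\cA(i,0,t)=\cos\frac{2\pi(f(i)+1)t}L,\qquad\cA(i,1,t)=\sin\frac{2\pi(f(i)+1)t}L ,
\]
and let all other entries vanish. The norms $\|\cB_0(i,:,r)\|_2$ do not depend on $f$. Each node of $\DS_b$ thus depends on at most one value of $f$, and a query to it can be simulated by two queries to $f$.

Let $n_y=|f^{-1}(y)|$. As $R+1<L/2$, the frequencies $\pm b(y+1)$ for $0\le y\le R$ are distinct. At such a frequency, the Fourier slice has $n_y$ rows equal to $\frac{\sqrt N}2(1,\pm\ii,0,\dots,0)$, and its other rows vanish. It has rank at most one and squared norm $Nn_y/2$. All other slices vanish.

Measuring an exact t-svd state of relative precision $1/10$ therefore returns $y$ with probability $n_y/(cR)$, together with $\tilde\sigma$ satisfying $0.82/n_y\le N/(2\tilde\sigma^2)\le1.24/n_y$. Consider the statistic
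\[
\mathbf 1[y\ne0]\,\min\{1,N/(2\tilde\sigma^2)\},
\]
which we set to zero on all other frequencies. Its mean is at least $0.82/c$ in the first case of (a), and at most $0.62/c$ in the second. With error $\delta_0=1/(20c)$, a gap of $0.1/c$ remains. A constant number of runs distinguishes the two cases, and (a) gives the bound.

\emph{Parts 2 and 3.} For $x\in\{\pm1\}^L$ put $\cA(0,0,t)=x_{t\bmod L}$, and let all other entries vanish. Each node depends on at most one $x_r$. Let $z=\sum_rx_r$. The frequency $m=0$ has probability $z^2/L^2$ and singular value $\sqrt{b/L}\,|z|$, and $\rho_0=\sqrt b$. On this frequency, $\tilde z=\sqrt{L/b}\,\tilde\sigma$ estimates $|z|$ to within $\eps\sqrt L$ in part 2, and to within $|z|/4$ in part 3.

In part 2, accept if $m=0$ and $\tilde z>2+\eps\sqrt L$. Let $z_1$ be the least integer above $2+2\eps\sqrt L$ that is congruent to $2$ modulo $4$. In part 3, accept if $m=0$ and $\tilde z>3$, and let $z_1=6$.

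Let $\varphi(z)$ be the acceptance probability, averaged over the inputs with sum $z$ or $-z$. If the algorithm makes $T$ queries, then by (b) $\varphi$ is an even polynomial of degree $\bO(T)$. With $\delta=1/(2L^2)$, we have for all even $z\in[-L,L]$
\[
0\le\varphi(z)\le z^2/L^2+\delta,\qquad\varphi(0),\varphi(2)\le\delta,\qquad\varphi(z_1)\ge z_1^2/L^2-\delta .
\]
Since $\varphi$ is even, $\Phi(z)=L^2(\varphi(z)-\varphi(0))/z^2$ is a polynomial. It takes values in $[-1/8,9/8]$ at all nonzero even $z\in[-L,L]$. Moreover $\Phi(2)\le1/8$ and $\Phi(z_1)\ge35/36$. Apply (c) to $h\mapsto\Phi(4h+2-L)$ with $n=L/2-1$, a grid that avoids $z=0$. This gives $T=\Omega(L/z_1)$, which proves both parts.
\end{proof}

\section{The proofs of Lemmas \ref{lem:sample} and \ref{lem:trunc}}\label{app:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:sample}]
We use the matrix Bernstein inequality \cite{Tropp}. Let $G_h$ be independent centered $N\times N$ matrices with $\|G_h\|\le B$, and suppose that $\sum_h\E G_hG_h^\dagger$ and $\sum_h\E G_h^\dagger G_h$ have norm at most $v$. Then $\Pr[\|\sum_hG_h\|\ge u]\le2N\exp(-u^2/(2v+2Bu/3))$.

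Let $\cY$ be any tensor with independent entries in $\{0,1/p\}$ whose mean $\cM$ has entries in $[0,1]$, where $p\ge1/N$. Then $\hat Y^{(m)}-\hat M^{(m)}$ is a sum of $N^3$ independent matrices with one nonzero entry each. We may take $B=1/(p\sqrt N)$ and $v=N/p$. A union bound over $m$ gives
\begin{equation}\label{eq:noise}
\max_m\|\hat Y^{(m)}-\hat M^{(m)}\|=\bO\big(\sqrt{N\log N/p}\big)
\end{equation}
with probability at least $1-1/(2N)$.

In the lemma, $\cM=\cT$. For large $C$, the hypothesis on $p$ implies that $p\ge1/N$ and that the bound \eqref{eq:noise} is at most $\tau/2$. Finally, $p^2\|\cY_i\|_F^2$ is binomial with mean $p\|\cT_i\|_F^2\ge\frac12CN\log N$. By the Chernoff bound, with probability at least $1-1/(2N)$ it is at most twice its mean for all $i$. This gives item 4.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trunc}]
Let $h$ be the number of singular values of $Y$ above $\tau$. By Weyl's inequality, $S+R$ has at least $h$ singular values above $\tau/2$. By the Eckart--Young theorem, the squares of its singular values after the $k$-th sum to at most $\|R\|_F^2$. Hence $h\le k+4\|R\|_F^2/\tau^2$.

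Let $\Pi$ be the projector onto the column space of $X-S$, which has dimension at most $h+k$. We have $X-S=\Pi(X-Y+E)+\Pi R$ and $\|X-Y+E\|\le5\tau/2$. Therefore
\[
\|X-S\|_F\le\tfrac52\sqrt{2k\tau^2+4\|R\|_F^2}+\|R\|_F\le4\tau\sqrt k+6\|R\|_F .\qedhere
\]
\end{proof}

\section{The proofs of Theorems \ref{thm:quality} and \ref{thm:time}}\label{app:rec}

\begin{proof}[Proof of Theorem \ref{thm:quality}]
In \eqref{eq:X}, replace the value of $g$ by $0$ when $\sigma_\ell^{(m)}\le\tau_m$, and by $1$ when $\sigma_\ell^{(m)}\ge2\tau_m$. Call the resulting tensor $\cX'$. Since $\|\cY\|_F\le\kappa\|\cT\|_F$, we have $\|\cX-\cX'\|_F\le\lambda\|\cY\|_F\le\eps\|\cT\|_F$. By \eqref{eq:rho},
\[
\sum_m\tau_m^2\le N\tau^2+\lambda^2\|\cY\|_F^2\le2\eps^2\|\cT\|_F^2/k .
\]
Apply Lemma \ref{lem:trunc} to each Fourier slice, with threshold $\tau_m$, $R=\hat T^{(m)}-\hat S^{(m)}$ and $E=\hat Y^{(m)}-\hat T^{(m)}$. Minkowski's inequality gives $\|\cX'-\cS\|_F\le(4\sqrt2+6)\eps\|\cT\|_F$. Hence $\|\cX-\cT\|_F\le(4\sqrt2+8)\eps\|\cT\|_F\le14\eps\|\cT\|_F$.

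Let $e_i=\|\cX_i-\cT_i\|_F/\|\cT_i\|_F$. By item 3, the average of $e_i^2$ is at most $392\eps^2$. If $e_i\le1/2$, then item 4 shows that the success amplitude is at least $1/(2\kappa)$. The state after Step 4 is then within $\eps$ of $\ket{\cX_i}$, which is within $2e_i$ of $\ket{\cT_i}$. The Hellinger distance between measurement outcomes is at most the Euclidean distance between the states, so
\[
H^2(D_i,D_i^\cT)\le2\eps^2+8e_i^2 .
\]
This also holds when $e_i>1/2$, because $H^2\le2$. Averaging gives \eqref{eq:guarantee}. The probability under $D_i$ of the set where $D_i^\cT$ vanishes is at most $H^2(D_i,D_i^\cT)$. The last claim follows by Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
Steps 1 and 3 take polylogarithmic time. Step 2 uses the controlled isometries $\bO(\deg g)=\tO(\kappa\sqrt{kL}/\eps)$ times. Step 4 repeats these steps and their inverses $\bO(\kappa\log(1/\eps))$ times.
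\end{proof}

\section{The proof of Theorem \ref{thm:classical}}\label{app:classical}

A correct sampler favors large entries. This makes the value of the sampled entry more predictable than the value of a fixed entry. We show that few probes cannot make any entry of an unobserved tube that predictable. The tool is the following lemma, a weighted form of the variance bounds known from the gap-Hamming problem \cite{CR,Vid}.

\begin{lemma}\label{lem:var}
Let $x,y\in\{\pm1\}^d$ be independent random vectors whose relative entropies from the uniform distribution are at most $\eta_1$ and $\eta_2$ nats. Let $C$ be a real diagonal matrix with $\|C\|\le1$. Then
\[
\Var(x^TCy)\ge\tr C^2-\pi\sqrt{d\eta_1}-\pi\sqrt{d\eta_2}.
\]
\end{lemma}

\begin{proof}
Let $\Sigma_x$ be the covariance matrix of $x$, and let $A_x$ be the positive part of $I-\Sigma_x$. Multiply the coordinates of $x$ by the absolute values of independent standard Gaussians. The resulting vector has relative entropy at most $\eta_1$ from the standard Gaussian. Its covariance is $\Sigma'=I-\frac2\pi(I-\Sigma_x)$. Gaussians maximize entropy at a given covariance, so the eigenvalues $s_h$ of $\Sigma'$ satisfy
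\[
\eta_1\ge\frac12\sum_h(s_h-1-\ln s_h)\ge\frac14\sum_{s_h<1}(1-s_h)^2=\frac{\tr A_x^2}{\pi^2}.
\]
Hence $\tr A_x\le\pi\sqrt{d\eta_1}$, and likewise for $y$. Condition on $y$, and use $\Sigma_x\succeq I-A_x\succeq0$ and $\Sigma_y\succeq I-A_y\succeq0$. This gives
\[
\Var(x^TCy)\ge\tr(C\Sigma_xC\Sigma_y)\ge\tr\big(C(I-A_x)C(I-A_y)\big)\ge\tr C^2-\tr A_x-\tr A_y .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
Fix a small $\eps$. Let $q$ be the power of two in $[1/\eps,2/\eps)$, and put
\[
K=\lceil\ln(1/\eps)\rceil\ge24,\qquad\Gamma=K^{-2},\qquad\beta=(\Gamma/300)^2,\qquad d=N/2-1 .
\]
Suppose that an algorithm satisfies \eqref{eq:weak} with at most $\beta N/w$ probes. We derive a contradiction. Throughout, $o(1)$ refers to $N\to\infty$ with $\eps$ fixed.

\emph{Step 1: the instance.} Choose independent uniform signs $x_{im}$ and $y_{jm}$, for $i,j\in[N]$ and $1\le m\le d$. Define
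\[
\cZ(i,j,t)=\frac2{\sqrt N}\sum_{m=1}^dx_{im}y_{jm}\cos\frac{2\pi mt}N,\qquad\cS(i,j,t)=\frac{K+\cZ(i,j,t)}{2K}.
\]
We have $\hat Z^{(\pm m)}(i,j)=x_{im}y_{jm}$ for $1\le m\le d$, and the slices $0$ and $N/2$ vanish. Hence $\cS$ has tubal rank one. Each tube of $\cZ$ has sum $0$ and squared norm $N-2$.

Call $(i,j)$ \emph{hidden} if $i\equiv j\pmod q$. On hidden tubes, let $\cT=\cS$ and $\cM=1/2$. On the other tubes, let both $\cT$ and $\cM$ equal $\cS$ clipped to $[0,1]$. Given the signs, let $\cY$ have independent $0/1$ entries with mean $\cM$.

We check Assumption \ref{ass:rec}. Each tube of $\cT$ is within $\sqrt N/(2K)$ of the constant tube $1/2$, so its norm lies in $[0.45\sqrt N,0.55\sqrt N]$. This gives items 3 and 4, and also $\tau\le\eps\|\cT\|_F/\sqrt N$.

Each nonzero Fourier slice of $\cM-\cT$ is $1/(2K)$ times the indicator matrix of the hidden pairs, up to signs of rows and columns. Its norm is $N/(2Kq)\le\eps N/48$. By \eqref{eq:noise} with $p=1$, item 2 holds with probability $1-o(1)$.

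By Hoeffding's inequality, an entry $Z$ of $\cZ$ satisfies $\Pr[|Z|>u]\le2e^{-u^2/4}$. Integrating gives $\E(|Z|-K)_+^2\le8e^{-K^2/4}\le8\eps^6$, and so
\begin{equation}\label{eq:clip}
\E\|\cT-\cS\|_F^2\le\eps^6N^3 .
\end{equation}
Since $\|\cT\|_F^2\ge N^3/5$, item 1 fails with probability at most $5\eps^4$. For large $N$, the whole assumption holds with probability at least $1-6\eps^4$.

\emph{Step 2: two joint distributions.} We have $\|\cS_i\|_F\ge N/2$, so $H(D_i^\cT,D_i^\cS)\le4\|\cT_i-\cS_i\|_F/N$. By \eqref{eq:weak} and \eqref{eq:clip}, some fixed user $i$ therefore satisfies
\[
\E H^2(D_i,D_i^\cS)\le2(\eps^{3/2}+12\eps^4)+32\eps^6\le3\eps^{3/2}.
\]
Let $\PP$ be the joint law of the instance and of the output $(j,t)$ for this user. Let $\QQ$ be the joint law when $(j,t)$ is drawn from $D_i^\cS$ instead. Then $H^2(\PP,\QQ)\le3\eps^{3/2}$.

From now on, $Z=\cZ(i,j,t)$ is the entry at the sampled pair. Let $G$ be the event that $(i,j)$ is hidden and $t\notin\{0,N/2\}$. Note that
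\[
D_i^\cS(j,t)=\frac{(K+\cZ(i,j,t))^2}{N(K^2N+N-2)},
\]
where the denominator is not random. Thus $j$ is uniform under $\QQ$, and $\QQ(G)=(1-o(1))/q\ge\eps/3$.

For fixed $j$ and fixed $t\notin\{0,N/2\}$ we have $\sum_{m=1}^d\cos^2(2\pi mt/N)=N/4-1$. The entry $\cZ(i,j,t)$ is then symmetric, with variance $v=1-4/N$ and fourth moment at most $3$. Put $z_0=2/K$, so that $(K+Z)(Z-z_0)=Z^2+(K-z_0)Z-2$. For large $N$ it follows that
\begin{equation}\label{eq:ideal}
\E_\QQ[(Z-z_0)^2\mid G]\le\frac{3+(K-z_0)^2v+4-4v}{K^2+v}=\frac{K^2-1+4K^{-2}}{K^2+1}+o(1)\le1-\Gamma .
\end{equation}

\emph{Step 3: a communication protocol.} Alice holds $x=(x_{im})_m$. Bob holds the vectors $y_j=(y_{jm})_m$ for all $j\equiv i\pmod q$. All other signs are public. So are the coins of the algorithm, and independent uniform numbers that generate $\cY$ from $\cM$.

Alice can compute $\cY_i$, because its hidden tubes do not depend on Bob's input. Bob can compute every other horizontal slice. They simulate a probe by announcing their two shares of the cell, which takes $2w$ bits. At the end, both know $(j,t)$.

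If $G$ occurs, they take $r=\lceil\beta N\rceil$ public indices $m_1,\dots,m_r$, independent and uniform in $\{1,\dots,d\}$. They announce these coordinates of $x$ and $y_j$, and compute
\[
Z'=\frac1r\sum_{h=1}^r\frac{2d}{\sqrt N}\,x_{im_h}y_{jm_h}\cos\frac{2\pi m_ht}N .
\]
Their final estimate $Z''$ is the point of $[Z'-\Lambda,Z'+\Lambda]$ nearest to $z_0$, where $\Lambda^2=640/(\beta^2\Gamma)$. In total they send at most $4\beta N+2$ bits.

\emph{Step 4: a lower bound on the estimation error.} Condition on the public randomness and the transcript. This determines $j$, $t$ and $Z''$. The two inputs are then independent and uniform on sets of densities $e^{-\eta_1}$ and $e^{-\eta_2}$, where $e^{-\eta_1-\eta_2}$ is the probability of the transcript given the public randomness. The transcripts with $\eta_1+\eta_2>4\beta N$ have total probability at most $2^{4\beta N+2}e^{-4\beta N}=o(1)$.

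Consider any other transcript on which $G$ occurs. The marginal law of $y_j$ has relative entropy at most $\eta_2$. By Lemma \ref{lem:var} with $C={\rm diag}(\cos(2\pi mt/N))_m$, the conditional variance of $Z$ is at least
\[
\frac4N\Big(\frac N4-1-\pi\sqrt{2d(\eta_1+\eta_2)}\Big)\ge1-\frac4N-8\pi\sqrt\beta\ge1-\frac\Gamma{10}.
\]
Therefore
\begin{equation}\label{eq:low}
\E_\PP[\mathbf 1_G(Z-Z'')^2]\ge(1-\Gamma/10)\,\PP(G)-o(1).
\end{equation}

\emph{Step 5: an upper bound on the estimation error.} Given the instance and $(j,t)$, $Z'$ is an average of $r$ independent variables in $[-\sqrt N,\sqrt N]$ with mean $Z$. Hoeffding's inequality gives $\Pr[|Z'-Z|>u]\le2e^{-\beta u^2/2}$, and hence $\E(Z'-Z)^4\le16/\beta^2$.

If $|Z'-Z|\le\Lambda$, then $|Z''-Z|\le\min\{|Z-z_0|,2\Lambda\}$. Otherwise $|Z''-Z|\le2|Z'-Z|\le2(Z'-Z)^2/\Lambda$. Put $\Psi=\mathbf 1_G\min\{(Z-z_0)^2,4\Lambda^2\}$. Since $64/(\beta^2\Lambda^2)=\Gamma/10$, we obtain
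\begin{equation}\label{eq:up}
\E_\PP[\mathbf 1_G(Z-Z'')^2]\le\E_\PP\Psi+\frac\Gamma{10}\,\PP(G).
\end{equation}

\emph{Step 6: the contradiction.} For any function $0\le f\le B^2$, the triangle inequality in $\ell_2$ gives
\[
\big|\sqrt{\E_\PP f}-\sqrt{\E_\QQ f}\big|\le B\,H(\PP,\QQ).
\]
By Step 2, $H(\PP,\QQ)\le\zeta\sqrt{\QQ(G)}$ with $\zeta=3\eps^{1/4}$. Taking $f=\mathbf 1_G$, and then $f=\Psi$ together with \eqref{eq:ideal}, yields
\[
\sqrt{\PP(G)}\ge(1-\zeta)\sqrt{\QQ(G)},\qquad\sqrt{\E_\PP\Psi}\le\big(\sqrt{1-\Gamma}+2\Lambda\zeta\big)\sqrt{\QQ(G)} .
\]
Combining these with \eqref{eq:low} and \eqref{eq:up}, we get
\[
(1-\zeta)\sqrt{1-\Gamma/5}\le\sqrt{1-\Gamma}+2\Lambda\zeta+o(1).
\]
As $\sqrt{1-\Gamma/5}-\sqrt{1-\Gamma}\ge2\Gamma/5$, it follows that $2\Gamma/5\le(2\Lambda+1)\zeta+o(1)$. The left side is $\Theta(\log^{-2}(1/\eps))$, while $(2\Lambda+1)\zeta=\bO(\eps^{1/4}\log^5(1/\eps))$. This is impossible when $\eps$ is below an absolute constant and $N$ is large. The algorithm must therefore make more than $\beta N/w=\Omega\big(N/(w\log^4(1/\eps))\big)$ probes.
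\end{proof}

\end{document}
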